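\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title{Legal Assignments and EADAM with consent\\ under choice functions on both sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of assignments is \emph{legal} if it consists exactly of the assignments that none of its members blocks. Faenza and Zhang showed that in school choice the unique legal set is the set of stable assignments of a subinstance, which they compute in linear time. We prove existence, uniqueness and the subinstance description for every many-to-many market with contracts in which both sides have substitutable choice functions obeying the law of aggregate demand, even in a weighted form. We find the subinstance with a linear number of oracle calls, which is optimal. The theorem also allows an arbitrary set of protected edges, which may never block. As a consequence, the output of EADAM with any set of consenting students is the top of a distributive lattice of the same kind. Finally, we show that the law of aggregate demand is the exact boundary. Any one path-independent choice function that violates it can destroy existence, and can destroy uniqueness. Without the law, deciding whether a legal set exists is $\Sigma_2^p$-complete.
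\end{abstract}

\section{Introduction}

Since the work of Gale and Shapley~\cite{GS}, the theory of stable assignments has grown well beyond preference lists and quotas. Agents may sign several contracts, on a variety of terms, and may select them by rules that reflect reserves or diversity goals. Such rules are modeled by \emph{choice functions}. Substitutability guarantees that stable assignments exist, and the \emph{law of aggregate demand} (an agent who is offered more never takes fewer contracts) makes them a distributive lattice~\cite{Alkan,Fleiner,HM}.

Stability can be costly for one side of the market, and this has motivated weaker notions. Their theory is less complete. The goal of this paper is to determine how far it extends for the two notions studied by Faenza and Zhang~\cite{FZ}.

\smallskip\noindent\textbf{Legal Assignments.}
Morrill~\cite{Morr} proposed that a blocking pair should count only if the pair is matched in some assignment that is itself accepted. A set $\cL$ is therefore called \emph{legal} if an assignment belongs to $\cL$ exactly when no edge used in $\cL$ blocks it. The definition is circular, so neither existence nor uniqueness is evident. Both hold when each student wants one seat and the schools have substitutable choice functions that obey the law of aggregate demand~\cite{EM}. In that model, the legal set is the set of stable assignments of a subinstance~\cite[Theorem 3.1 and Appendix B]{FZ}. If the schools have lists and quotas, the subinstance can be found in linear time~\cite[Theorem 6.2]{FZ}.

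\smallskip\noindent\textbf{EADAM with Consent.}
Kesten's mechanism EADAM~\cite{Kesten} improves the student-optimal stable assignment by waiving priorities of students who consent. Under full consent it returns the student-optimal legal assignment~\cite{Morr}. Under partial consent its output may be illegal. Faenza and Zhang compute this output in linear time too, through a separate analysis, and remark that no lattice is available to support it.

\smallskip
One would like a theory that covers all substitutable choice functions, as the existence theorem for stable assignments does. A small example shows that there is none.

\begin{example}\label{ex:none}
Students $p,x,y,u,v$ want one school each. Schools $s$ and $t$ have one seat each. School $b$ takes $p$ alone if $p$ applies, and otherwise takes all applicants among $x,y$. This rule is substitutable.
\[
\begin{array}{ll@{\qquad}ll@{\qquad\qquad}ll}
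p:& s>t>b & u:& s>t & b:& \{p\}>\{x,y\}\\
x:& b>s & v:& t>s & s:& x>v>u>p\\
y:& b>t & & & t:& y>u>v>p
\end{array}
\]
The assignment $\{pb,xs,yt\}$ is stable, so it lies in every legal set. It blocks every assignment that leaves $p$, $x$ or $y$ unassigned. Let $g_0=us$, $g_1=ut$, $g_2=vt$, $g_3=vs$, with indices modulo $4$. Exactly one assignment contains $g_i$ and assigns all of $p,x,y$. We call it $N_i$. It consists of $g_i$, $xb$, $yb$, and the edge from $p$ to the school in $\{s,t\}$ that $g_i$ does not use. From the lists,
\begin{equation}\label{eq:odd}
\text{the edges that block $N_i$ are exactly $g_{i-1}$ and $g_{i-2}$.}
\end{equation}
Of any two of the $N_i$, one blocks the other, so a legal set contains at most one of them. If it contains none, it fails to block $N_0$. If it contains $N_i$, it fails to block $N_{i-1}$. Hence there is no legal set.\hfill$\diamondsuit$
\end{example}

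\subsection{Our Contribution}

Our first contribution is the structure theorem for many-to-many markets with contracts (Theorem~\ref{thm:main}). Both sides may have substitutable choice functions, and the law of aggregate demand is needed only with respect to some positive weights on the edges. In addition, any set $P$ of edges may be \emph{protected}, meaning that these edges count as blocking pairs whether or not they are used. We prove that there is exactly one $P$-legal set, that it is the set of stable assignments of a subinstance, and that it is a distributive lattice. Legality is the case $P=\emptyset$, and stability is the case where all edges are protected. The proof uses no earlier result on legal sets.

The second contribution is an algorithm that finds the subinstance and both extreme assignments with $O(|E|)$ calls to the choice functions, where $E$ is the set of edges (Theorem~\ref{thm:alg}). We show that $|E|$ calls can be necessary. With lists and quotas on both sides, the running time is $O(|E|)$. The algorithms of~\cite{FZ} require lists on both sides and one seat per student.

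Third, we supply the missing lattice for partial consent. EADAM returns the top of the $P$-legal set, where $P$ consists of the edges of the nonconsenting students (Theorem~\ref{thm:eadam}). This description makes sense in all of our markets, and it keeps the efficiency and consent properties of the mechanism (Theorem~\ref{thm:props}).

Lastly, we show that the hypothesis is the right one. Every path-independent choice function that violates the law of aggregate demand occurs, alongside unit-demand agents only, in a market with no legal set and in a market with two (Theorem~\ref{thm:domain}). Without the law, deciding existence is $\Sigma_2^p$-complete (Theorem~\ref{thm:hard}). Path independence is assumed throughout, and we make no claim about choice functions with complementarities.

\subsection{Literature Review}

Legal sets are von Neumann--Morgenstern stable sets for the blocking relation. In the marriage model they were studied by Ehlers~\cite{Ehlers}, and Wako~\cite{Wako} proved existence and uniqueness and gave a polynomial algorithm. Lucero Quevedo et al.~\cite{LMNO} recently gave another construction in that model. To our knowledge, the most general earlier existence theorem is the many-to-one result of Ehlers and Morrill~\cite{EM}. Faenza, Stein and Wan~\cite{FSW} show that in the roommate model such sets may fail to exist and are hard to find. Our negative results concern two-sided markets, which always have stable assignments. Tang and Zhang~\cite{TZ} characterize the outcomes of EADAM under partial consent through a different notion, weak stability.

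Several of our tools are adapted from earlier work. Lemma~\ref{lem:pair} is the lattice argument of Alkan~\cite{Alkan} and Fleiner~\cite{Fleiner}, and weighted monotonicity is Fleiner's notion. Rotations go back to Irving and Leather~\cite{IL}, and finding them along a path to Gusfield~\cite{Gus}. Deleting an edge that leads to a sink, and stopping a school at a nonconsenting student, are the ideas behind the \texttt{rotate-remove} algorithms of~\cite{FZ}; see also~\cite{Wako}. Rotations for choice functions appear in~\cite{Fleiner2,FZ2,Kar}. Our digraph is close to the active graph of Karzanov~\cite{Kar}, who uses $O(|E|^2)$ oracle calls per stable assignment to build it. When all edges are protected, our algorithm finds all stable edges with $O(|E|)$ calls in total, although it does not compute the precedence order of the rotations as~\cite{Kar} does. Theorem~\ref{thm:domain} follows the pattern of the necessity results of Hatfield and Milgrom~\cite{HM}.

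\section{Basics}\label{sec:basics}

We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. For a family $\cL$ of edge sets, $E(\cL)$ denotes the union of its members.

\subsection{Choice Functions and Assignments}

A \emph{choice function} $C$ maps each subset $X$ of a finite ground set to a set $C(X)\subseteq X$. It is \emph{substitutable} if $C(X')\cap X\subseteq C(X)$ whenever $X\subseteq X'$, and \emph{consistent} if $C(X)=C(X')$ whenever $C(X')\subseteq X\subseteq X'$. All choice functions in this paper have both properties. They are then \emph{path-independent}:
\begin{equation}\label{eq:pi}
C(X\cup X')=C(C(X)\cup X').
\end{equation}
Let $D(X):=\{e: e\in C(X+e)\}$ be the set of elements \emph{demanded} at $X$. Substitutability and~\eqref{eq:pi} give
\begin{equation}\label{eq:D}
C(X)=X\cap D(X),\qquad D(X)=D(C(X)),\qquad X\subseteq X'\ \Rightarrow\ D(X')\subseteq D(X).
\end{equation}
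For positive weights $w$, we write $w(X)=\sum_{e\in X}w(e)$. We call $C$ \emph{$w$-monotone} if $w(C(X))\le w(C(X'))$ whenever $X\subseteq X'$. The law of aggregate demand is the case $w\equiv1$. A \emph{responsive} agent has a strict list of acceptable edges and a quota $q$, and chooses the $q$ best acceptable edges on offer, or all of them if there are fewer. If $q=1$, the agent has \emph{unit demand}.

An \emph{instance} consists of a bipartite graph $(A\cup B,E)$ without isolated nodes, and a choice function $C_z$ on the set $E_z$ of edges at each node $z$. We call the nodes of $A$ students and those of $B$ schools. Parallel edges are allowed and represent different contracts. An \emph{oracle call} evaluates one function $C_z$ on one set.

The instance is \emph{monotone} if there is a $w:E\to\mathbb R_{>0}$ such that every $C_z$ is $w$-monotone. This is weaker than the law of aggregate demand. For example, it holds if unit-demand students have sizes and the total size admitted by a school never drops when more students apply.

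Let $C_A(X):=\bigcup_{a\in A}C_a(X\cap E_a)$, and define $C_B$ likewise. These functions inherit substitutability, consistency and $w$-monotonicity. Their demand sets are denoted by $D_A$ and $D_B$. An \emph{assignment} is a set $M\subseteq E$ with $C_A(M)=C_B(M)=M$. An edge $e\notin M$ \emph{blocks} $M$ if $e\in D_A(M)\cap D_B(M)$, and an assignment blocks $M$ if one of its edges does. We write $M\succeq N$ if $C_A(M\cup N)=M$. By~\eqref{eq:pi} this is a partial order on assignments, and by~\eqref{eq:D} it implies $M\subseteq D_A(M)\subseteq D_A(N)$.

For $T\subseteq E$, let $\cU(T)$ be the set of assignments that no edge of $T$ blocks. Then $\cS(T):=\{M\in\cU(T):M\subseteq T\}$ is the set of \emph{stable} assignments of the subinstance with edge set $T$. Given a set $P\subseteq E$ of \emph{protected} edges, a family $\cL$ is \emph{$P$-legal} if
\[
\cL=\cU(P\cup E(\cL)).
\]
Equivalently, $\cL$ is internally and externally stable within $\cU(P)$. The legal sets are the $\emptyset$-legal sets. Every $P$-legal set contains $\cS(E)$.

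\subsection{Deferred Acceptance}

The next fact is standard~\cite{Fleiner,HM}. We include the proof for the count of oracle calls.

\begin{lemma}\label{lem:da}
With $O(|E|)$ oracle calls one can find a stable assignment $M_0$ and sets $X_0,Y_0$ such that $X_0\cup Y_0=E$ and $X_0\cap Y_0=C_A(X_0)=C_B(Y_0)=M_0$.
\end{lemma}

\begin{proof}
Start from $X=E$ and $Y=M=\emptyset$. While there is an $e\in C_A(X)\setminus M$, let $M'=C_B(M+e)$, delete $(M+e)\setminus M'$ from $X$, add $e$ to $Y$, and replace $M$ by $M'$. This maintains $X\cup Y=E$ and $X\cap Y=M$. It maintains $C_B(Y)=M$ by~\eqref{eq:pi}, and $M\subseteq C_A(X)$ by substitutability. Since $Y$ grows, there are at most $|E|$ steps. After one initial call per student, a step needs one call for the school of $e$ and at most one for each deleted edge. At the end $M=C_A(X)$. By~\eqref{eq:D}, $X\setminus M$ avoids $D_A(M)$ and $Y\setminus M$ avoids $D_B(M)$, so $M$ is stable.
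\end{proof}

\section{Legal Sets of Monotone Instances}\label{sec:main}

Throughout Sections~\ref{sec:main}--\ref{sec:eadam} we fix a monotone instance, with weights $w$, and a set $P\subseteq E$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is exactly one $P$-legal set $\cL_P$. With $E_P:=E(\cL_P)$, we have
\[
\cL_P=\cS(P\cup E_P).
\]
Moreover, $(\cL_P,\succeq)$ is a distributive lattice with join $C_A(M\cup N)$ and meet $C_B(M\cup N)$.
\end{theorem}

The proof rests on two lemmas. The first concerns assignments that are compatible with each other.

\begin{lemma}\label{lem:pair}
Let $M,N$ be assignments, neither of which blocks the other. Let $J=C_A(M\cup N)$ and $J'=C_B(M\cup N)$.
\begin{enumerate}[label=(\alph*),nosep]
\item $J\cup J'=M\cup N$, $J\cap J'=M\cap N$, and $w(J)=w(J')=w(M)=w(N)$.
\item $J$ and $J'$ are assignments, and an edge that blocks one of them blocks $M$ or $N$.
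\end{enumerate}
\end{lemma}

\begin{proof}
(a) By substitutability, an edge of $J\cap J'$ outside $M$ would block $M$, and similarly for $N$. Thus $J\cap J'\subseteq M\cap N$, and
\[
w(J)+w(J')=w(J\cup J')+w(J\cap J')\le w(M\cup N)+w(M\cap N)=w(M)+w(N).
\]
By monotonicity, $w(J)$ and $w(J')$ are both at least $\max\{w(M),w(N)\}$. So equality holds everywhere, and the set identities follow because $w$ is positive.

(b) By symmetry it suffices to consider $J$. The edges of $J\setminus M$ lie in $N\cap D_A(M)$, hence outside $D_B(M)$. Therefore $C_B(M\cup J)\subseteq M$, and consistency gives $C_B(M\cup J)=M$. Likewise $C_B(N\cup J)=N$. Each edge of $J$ lies in $M$ or $N$, so $C_B(J)=J$ by substitutability. Also $C_A(J)=J$ by consistency.

Let $e$ block $J$. Then $e\in D_A(J)=D_A(M\cup N)$ and $e\notin J$. Hence $e\notin M\cup N$ and $e\in D_A(M)\cap D_A(N)$. Suppose that $e$ blocks neither $M$ nor $N$. Then $e\notin D_B(M)\cup D_B(N)$, and as above $C_B((M\cup J)+e)=M$ and $C_B((N\cup J)+e)=N$. Substitutability gives $J\subseteq C_B(J+e)$, so $C_B(J+e)=J+e$. Now monotonicity yields $w(J)+w(e)\le w(M)$, contradicting (a).
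\end{proof}

The second lemma says that one chain of assignments decides the status of all edges in $Y_0$. It is proved by the algorithm of Section~\ref{sec:alg}.

\begin{lemma}\label{lem:sweep}
Let $M_0,X_0,Y_0$ be as in Lemma~\ref{lem:da}. There are assignments $M_0\prec M_1\prec\dots\prec M_r$, with $r\ge0$, that are contained in $Y_0$ and have the following properties, where $K_i:=M_0\cup\dots\cup M_i$.
\begin{enumerate}[label=(\alph*),nosep]
\item No member of $\cU(P\cup K_r)$ contains an edge of $Y_0\setminus K_r$.
\item For $i\ge1$, every edge that blocks $M_i$ lies in $Y_0\setminus(P\cup K_r)$ and belongs to no member of $\cU(P\cup K_{i-1})$.
\item $M_r\succeq N$ for every $N\in\cU(P\cup K_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:sweep} twice, the second time with $A,B$ exchanged and $X_0,Y_0$ exchanged. Let $K^*$ be the union of all assignments in the two chains. Since $X_0\cap Y_0=M_0$, we have $K^*\cap Y_0=K_r$. Put $\cL^*:=\cU(P\cup K^*)$. Part (a) for the two chains, together with $X_0\cup Y_0=E$, gives $E(\cL^*)\subseteq K^*$. By (b) and the stability of $M_0$, no edge of $P\cup K^*$ blocks a member of either chain. So both chains lie in $\cL^*$, and $E(\cL^*)=K^*$. Thus $\cL^*$ is $P$-legal and equals $\cS(P\cup K^*)$.

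Let $\cL$ be any $P$-legal set. It contains $M_0$. If it contains $M_0,\dots,M_{i-1}$, then $\cL\subseteq\cU(P\cup K_{i-1})$. By (b), no edge of $P\cup E(\cL)$ then blocks $M_i$, so $M_i\in\cL$. By induction and symmetry, $\cL$ contains both chains. Hence $K^*\subseteq E(\cL)$ and $\cL\subseteq\cL^*$. It follows that $E(\cL)=K^*$, and so $\cL=\cL^*$.

Finally, let $M,N\in\cL_P$. By Lemma~\ref{lem:pair}(b), $J$ and $J'$ belong to $\cL_P$. By~\eqref{eq:pi}, $J$ is the least upper bound of $M,N$ for $\succeq$, and $J'$ is their least upper bound for the analogous order of the schools. Lemma~\ref{lem:pair}(a) gives the identity $\chi^J+\chi^{J'}=\chi^M+\chi^N$ of incidence vectors. In particular $J=M$ if and only if $J'=N$, so the two orders are opposite on $\cL_P$ and $J'$ is the meet. The identity also shows that $N$ is determined by $M$, $J$ and $J'$. This cancellation property characterizes distributive lattices.
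\end{proof}

We denote the top of $\cL_P$ by $M_P^+$. By the proof above, $E_P=K^*$, and by Lemma~\ref{lem:sweep}(c), $M_P^+=M_r$. The second chain ends at the bottom of $\cL_P$.

\section{An Algorithm with $O(|E|)$ Oracle Calls}\label{sec:alg}

In this section we prove Lemma~\ref{lem:sweep} and the following theorem.

\begin{theorem}\label{thm:alg}
The set $E_P$ and the top and bottom of $\cL_P$ can be computed with $O(|E|)$ oracle calls, without knowledge of $w$. If all agents are responsive, they can be computed in time $O(|E|)$. Every deterministic algorithm for $E_P$ needs $|E|$ calls in the worst case.
\end{theorem}

Thus any algorithm for stable assignments applies to $\cL_P$ after linearly many calls. For instance, when $w\equiv1$, a $P$-legal assignment of minimum cost can be found with polynomially many calls by~\cite{Kar}.

Let $M$ be an assignment and $Y$ a set with $C_B(Y)=M$. The \emph{exchange digraph} of $(M,Y)$ has node set $Y$. For $f\in M$ and $e\in Y\setminus M$, it has the arcs
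\[
(f,e)\ \text{ if } e\in C_B(Y-f),\qquad\qquad (e,f)\ \text{ if } f\notin C_A(M+e).
\]
The first arc says that the school of $f$ would take $e$ on losing $f$. The second says that the student of $e$ would give up $f$ on receiving $e$. One oracle call finds all out-neighbors of a node, and for $e\in Y\setminus M$ the same call decides whether $e\in D_A(M)$. Directed cycles play the role of rotations.

\begin{lemma}\label{lem:rot}
Let $F\subseteq M$ and $S\subseteq Y\setminus M$ form the node set of a directed cycle. Put $M'=(M\setminus F)\cup S$ and $Y'=Y\setminus F$. Then $C_B(Y')=M'=C_A(M\cup S)$, so $M'$ is an assignment with $M'\succ M$. Every arc with both ends outside the cycle is an arc of the exchange digraph of $(M',Y')$.
\end{lemma}

\begin{proof}
Each node of $S$ has an in-neighbor in $F$, so substitutability gives $M'\subseteq C_B(Y')$. Each node of $F$ has an in-neighbor in $S$, so it also gives $C_A(M\cup S)\subseteq M'$. By monotonicity,
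\[
w(M)\le w(C_A(M\cup S))\le w(M')\le w(C_B(Y'))\le w(C_B(Y))=w(M).
\]
Hence both inclusions are equalities. Now let $f,e$ lie outside the cycle. If $e\in C_B(Y-f)$, then $e\in C_B(Y'-f)$ by substitutability. If $f\notin C_A(M+e)$, then $f\notin C_A((M\cup S)+e)$, and this set equals $C_A(M'+e)$ by~\eqref{eq:pi}.
\end{proof}

The algorithm maintains a pair $(M,Y)$, a set $Z\subseteq M$ of \emph{frozen} edges, and a directed path $Q$ in the exchange digraph. A \emph{dead end} is a node $e\in(Y\setminus M)\cap D_A(M)$ that has no out-neighbor or has a frozen out-neighbor.

\medskip\noindent\textbf{Algorithm 1.}
Start with $M=M_0$, $Y=Y_0$, $Z=\emptyset$, and $Q$ empty. While $Z\ne M$, do the following. If $Q$ is empty, start it at any node of $M\setminus Z$. Let $v$ be the last node of $Q$, find its out-neighbors, and apply the first case that fits.
\begin{enumerate}[label=(\roman*),nosep]
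\item If $v\in M$ has no out-neighbor, freeze $v$ and remove it from $Q$.
\item If $v\notin D_A(M)$, or $v$ is an unprotected dead end, \emph{discard} $v$: remove it from $Y$ and from $Q$.
\item If $v$ is a protected dead end, freeze its predecessor on $Q$, and remove both nodes from $Q$.
\item Otherwise, pick an out-neighbor $u$ of $v$. If $u$ is not on $Q$, append it. If it is, the part of $Q$ from $u$ to $v$ forms a cycle. Replace $(M,Y)$ by the pair $(M',Y')$ of Lemma~\ref{lem:rot}, and remove the cycle from $Q$.
\end{enumerate}
Output the successive values $M_0,M_1,\dots,M_r$ of $M$.

\subsection{Correctness of Algorithm 1}

At any moment, let $K$ be the union of the values that $M$ has taken, and let $\Delta$ be the set of discarded edges. An edge leaves $Y\setminus M$ only to enter $M$ or $\Delta$, and it leaves $M$ only by leaving $Y$. Hence $Y\setminus M$, $K$ and $\Delta$ partition $Y_0$. Put
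\[
\cU:=\cU(P\cup K),\qquad \cU^+:=\{J\in\cU: J\succeq M\}.
\]
Both families can only shrink as the algorithm runs. We shall prove the following invariants.
\begin{enumerate}[label=(I\arabic*),nosep]
\item $M$ is an assignment, $C_B(Y)=M$, and $Z\subseteq M$. The path $Q$ is a directed path that avoids $Z$ and, if nonempty, starts in $M$.
\item $D_A(M)\setminus Y\subseteq\Delta\setminus P$.
\item No member of $\cU$ contains an edge of $\Delta$.
\item Every member of $\cU^+$ contains $Z$.
\end{enumerate}

\begin{lemma}\label{lem:conseq}
Suppose that (I1)--(I4) hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Every edge that blocks $M$ lies in $\Delta\setminus P$.
\item If $N\in\cU$, then $C_A(M\cup N)$ belongs to $\cU^+$ and contains $N\cap(Y\setminus M)$.
\item If $J\in\cU^+$, then $w(J)=w(M)$ and $J\subseteq Y\cap D_A(M)$.
\item If $J\in\cU^+$ and $e$ is a dead end, then $e\in D_A(J)\setminus J$.
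\end{enumerate}
\end{lemma}

\begin{proof}
Since $C_B(Y)=M$, the set $Y\setminus M$ avoids $D_B(M)$. So an edge that blocks $M$ lies in $D_A(M)\setminus Y$, and (a) follows from (I2). In particular $M\in\cU$.

Let $N\in\cU$. It is not blocked by $M\subseteq K$, and by (a) and (I3) it does not block $M$. Lemma~\ref{lem:pair} therefore gives $w(N)=w(M)$ and $C_A(M\cup N)\in\cU$. By~\eqref{eq:pi}, $C_A(M\cup N)\succeq M$. An edge of $N\cap(Y\setminus M)$ is outside $D_B(M)$, hence outside $C_B(M\cup N)$. By Lemma~\ref{lem:pair}(a) it lies in $C_A(M\cup N)$. This proves (b) and the first claim of (c). If $J\in\cU^+$, then $J\subseteq D_A(M)$, and (I2) and (I3) give $J\subseteq Y$.

For (d), note that $C_A(J+e)=C_A((J\cup M)+e)$ by~\eqref{eq:pi}. If $e$ has no out-neighbor, then $C_A(M+e)=M+e$, so $w(C_A(J+e))\ge w(M)+w(e)>w(J)$. If $e$ has an out-neighbor $f\in Z$, then $f\in J$ by (I4), while $f\notin C_A(J+e)$ by substitutability. In both cases $C_A(J+e)\ne J$. Therefore $e\notin J$, and $e\in C_A(J+e)$ by consistency.
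\end{proof}

\begin{lemma}\label{lem:inv}
Invariants (I1)--(I4) hold throughout Algorithm 1.
\end{lemma}

\begin{proof}
They hold initially, because $E\setminus Y_0=X_0\setminus M_0$ avoids $D_A(M_0)$. We check each case of an iteration.

(i) Here $C_B(Y-v)\subseteq M-v$. Suppose that some $J\in\cU^+$ omits $v$. Then $J\subseteq Y-v$, and $w(J)=w(C_B(J))\le w(C_B(Y-v))<w(M)$. This contradicts Lemma~\ref{lem:conseq}(c), so (I4) is preserved.

(ii) Here $v\in Y\setminus M$. By Lemma~\ref{lem:conseq}(c) and (d), no member of $\cU^+$ contains $v$. By part (b), no member of $\cU$ does. This preserves (I3). Since $v\notin D_A(M)$ or $v\notin P$, (I2) is preserved. Consistency gives $C_B(Y-v)=M$, and the remaining arcs of $Q$ persist by substitutability.

(iii) Let $f\in M$ be the predecessor of $v$, and let $J\in\cU^+$. By Lemma~\ref{lem:conseq}(d), $v\in D_A(J)\setminus J$. If $f\notin J$, then $J+v\subseteq Y-f$. Since $v\in C_B(Y-f)$, substitutability gives $v\in D_B(J)$. The protected edge $v$ then blocks $J$, which is impossible. So $f\in J$, and (I4) is preserved.

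(iv) As the earlier cases do not apply, $v$ has an out-neighbor and none of its out-neighbors is frozen. So appending $u$ preserves (I1). If a cycle is closed, it avoids $Z$, and (I1) follows from Lemma~\ref{lem:rot}. We have $D_A(M')=D_A(M\cup S)$. This set is contained in $D_A(M)$ and is disjoint from $F$, which preserves (I2). Invariants (I3) and (I4) persist because $\cU$ and $\cU^+$ shrink.
\end{proof}

\begin{lemma}\label{lem:count}
Algorithm 1 stops after at most $7|Y_0|$ iterations.
\end{lemma}

\begin{proof}
Whenever a node is removed from $Q$, it enters $M$, leaves $Y$, or is frozen, unless it is the dead end of case (iii). Each edge undergoes at most two of these three events. Case (iii) freezes an edge, so it occurs at most $|Y_0|$ times. Hence there are at most $3|Y_0|$ removals. Since $Q$ has at most $|Y_0|$ nodes, there are at most $4|Y_0|$ insertions. Every iteration inserts or removes a node.
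\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
At termination $Z=M=M_r$, so (I4) and Lemma~\ref{lem:conseq}(c) give $\cU^+=\{M_r\}$. Let $N\in\cU=\cU(P\cup K_r)$. By Lemma~\ref{lem:conseq}(b), $C_A(M_r\cup N)=M_r$, which is (c). It also follows that $N$ avoids $Y\setminus M$. Since $N$ avoids $\Delta$ by (I3), we obtain (a).

For (b), consider the iteration that creates $M_i$. It does not change $\Delta$. By Lemma~\ref{lem:conseq}(a), every edge that blocks $M_i$ lies in $\Delta\setminus P$ at that time. Such an edge never enters $K$. By (I3) just before the iteration, it belongs to no member of $\cU(P\cup K_{i-1})$.
\end{proof}

\subsection{Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We run the procedure of Lemma~\ref{lem:da} once and Algorithm 1 twice, once for each side. Neither uses $w$. Each iteration of Algorithm 1 makes one oracle call, so Lemma~\ref{lem:count} gives the first claim.

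Suppose that all agents are responsive, and delete the edges that are unacceptable to an endpoint. For each school, keep its edges in $Y\setminus M$ in a doubly linked list in order of preference. The only possible out-neighbor of $f\in M$ is the head of the list of its school. For each student whose quota is filled, keep a pointer to his worst edge in $M$. An edge $e\in Y\setminus M$ of this student is in $D_A(M)$ exactly when it is better than that edge, which is then its only out-neighbor. If the quota is not filled, $e$ is in $D_A(M)$ and has no out-neighbor. The pointers only move towards better edges, so updating them takes total time $O(|E|)$. With $Q$ stored as a stack and $M\setminus Z$ as a linked list, all other work is constant per iteration and per removal from $Q$. The same lists and pointers, with the sides exchanged, implement Lemma~\ref{lem:da} in linear time.

For the lower bound, take one student and one school, both with unit demand, joined by parallel edges that they rank in opposite orders. Every edge forms a stable assignment, so $E_P=E$. Each call returns at most one edge. If fewer than $|E|$ calls are made, some edge $e$ is never returned. Making $e$ unacceptable changes no answer, but it removes $e$ from $E_P$.
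\end{proof}

\section{EADAM with Consent}\label{sec:eadam}

The \emph{classical model} has unit-demand students, responsive schools, and no parallel or unacceptable edges. In this model we write $M(a)$ for the school of student $a$, and $>_z$ for the list of agent $z$.

\begin{theorem}\label{thm:eadam}
In the classical model, let $P$ be the set of edges of the nonconsenting students. Then EADAM outputs $M_P^+$.
\end{theorem}

We use two known results. The first is the rural hospitals theorem~\cite{Roth}: all stable assignments of a classical instance assign the same students and fill the same number of seats at each school.

The second is the theorem of Tang and Yu~\cite{TY} that the following procedure terminates with the output of EADAM. Let $E^0=E$. In round $k$, let $M^k$ be the student-optimal member of $\cS(E^k)$. A school $b$ is \emph{underdemanded} if no edge $ab\in E^k$ satisfies $b>_aM^k(a)$. A student is \emph{settled} if he is unassigned or is at an underdemanded school. If all students are settled, output $M^k$. Otherwise obtain $E^{k+1}$ by deleting
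\begin{enumerate}[nosep]
\item[($\alpha$)] the edges outside $M^k$ that meet a settled student or an underdemanded school;
\item[($\beta$)] for each settled nonconsenting student $a$ and each $ab\in E^k$ with $b>_aM^k(a)$, all edges $a'b$ with $a>_ba'$.
\end{enumerate}
Tang and Yu remove the settled students and underdemanded schools from the market, which has the same effect as ($\alpha$).

\begin{proof}[Proof of Theorem~\ref{thm:eadam}]
Since $M^k$ is stable in $E^k$, round $k$ deletes none of its edges, and so $M^k\in\cS(E^{k+1})$. Thus $M^{k+1}\succeq M^k$, and each school has the same number of students in all the $M^k$. We prove by induction that
\begin{equation}\label{eq:ind}
M^k\in\cL_P,\quad\text{and every $N\in\cL_P$ with $N\succeq M^k$ is contained in $E^k$.}
\end{equation}
This is clear for $k=0$. Assume it for all $j\le k$.

We first claim that, for $j\le k$, every $N\in\cL_P$ with $N\succeq M^j$ agrees with $M^j$ on the settled students and underdemanded schools of round $j$. By Theorem~\ref{thm:main}, both assignments lie in $\cS(P\cup E_P)$, so the rural hospitals theorem applies to them. Students unassigned in $M^j$ are therefore unassigned in $N$. An underdemanded school gets no new student in $N$, since $N\subseteq E^j$ and $N\succeq M^j$. Hence it loses none, and the claim follows.

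Let $N\in\cL_P$ with $N\succeq M^{k+1}$. Then $N\succeq M^k$, so $N\subseteq E^k$. By the claim, $N$ has no edge deleted by ($\alpha$) in round $k$. If it had an edge $a'b$ deleted by ($\beta$) on account of $a$, then the protected edge $ab$ would block $N$. So $N\subseteq E^{k+1}$.

Suppose next that some $ab\in P\cup E_P$ blocks $M^{k+1}$. This edge was deleted in a round $j\le k$, and $b>_aM^{k+1}(a)\ge_aM^j(a)$. So $b$ is not underdemanded in round $j$. By stability it is full in $M^j$, and hence in $M^{k+1}$. If $ab$ was deleted by ($\beta$), or if $a$ is settled in round $j$ and nonconsenting, then all students adjacent to $b$ in $E^{j+1}$ rank above $a$. In that case $ab$ does not block $M^{k+1}$. So $a$ is settled in round $j$ and consents, and $ab$ lies in some $N\in\cL_P$. The join of $N$ and $M^j$ then assigns $a$ to $b$, contradicting the claim. This proves~\eqref{eq:ind}.

In the last round all students are settled. The claim applied to $N=M_P^+$ shows that the output is $M_P^+$.
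\end{proof}

It is therefore natural to regard $M_P^+$ as the output of EADAM in any monotone instance. The two main properties of the mechanism~\cite{Kesten,TY} carry over.

\begin{theorem}\label{thm:props}
In every monotone instance the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item No protected edge blocks $M_P^+$, and every assignment $N\succ M_P^+$ is blocked by a protected edge.
\item If a student has unit demand, his edge in $M_P^+$, if any, does not depend on which of his own edges are protected.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim holds by definition. Let $N\succ M_P^+$ and let $e\in M\in\cL_P$. Since $C_A(N\cup M)=N$, either $e\in N$ or $e\notin D_A(N)$. So no edge of $E_P$ blocks $N$. As $N\notin\cL_P$, some edge of $P$ does.

(b) Run Algorithm 1, with the same arbitrary choices, for two protected sets that differ only at the edges of student $a$. The runs coincide until an edge of $a$ is examined as a dead end. At that moment, either $a$ holds a frozen edge or he holds no edge. A frozen edge stays in $M$. If $a$ holds no edge, none of his edges has an out-neighbor, so none of them ever enters $M$. In both cases the two runs give $a$ the same outcome.
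\end{proof}

\section{Without the Law of Aggregate Demand}\label{sec:neg}

In this section $P=\emptyset$ and there are no parallel edges. A school is \emph{tiered} if its neighbors are partitioned into tiers $T_1>T_2>\cdots$, and it chooses all applicants from the best tier that contains one. Such a choice function is substitutable and consistent. All schools of Example~\ref{ex:none} are tiered.

\subsection{A Maximal Domain}

\begin{theorem}\label{thm:domain}
Let $C$ be a path-independent choice function that violates the law of aggregate demand. There is an instance with no legal set, and an instance with exactly two legal sets, in each of which one school uses $C$ and all other agents have unit demand.
\end{theorem}

Together with Theorem~\ref{thm:main}, this gives an exact characterization.

\begin{corollary}
For a class of path-independent choice functions that contains all unit-demand ones, the following are equivalent:
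\begin{enumerate}[label=(\alph*),nosep]
\item every instance built from the class has a legal set;
\item every such instance has at most one legal set;
\item every function in the class obeys the law of aggregate demand.
\end{enumerate}
\end{corollary}

We first need a companion to Example~\ref{ex:none}.

\begin{example}\label{ex:switch}
The following instance, which we call a \emph{switch}, has exactly two legal sets.
\[
\begin{array}{ll@{\qquad}ll@{\qquad\qquad}ll@{\qquad}ll}
p:& s>t>b & u:& s>\sigma & b:& \{p\}>\{x,y\} & \sigma:& u\\
x:& b>s & v:& t>\tau & s:& x>u>p & \tau:& v\\
y:& b>t & & & t:& y>v>p & &
\end{array}
\]
The assignment $W=\{pb,xs,yt,u\sigma,v\tau\}$ is stable, and it blocks exactly the assignments that leave a student unassigned. Besides $W$, six assignments assign everybody. Two of them are
\[
W^{1}=\{pt,xb,yb,us,v\tau\},\qquad W^{0}=\{ps,xb,yb,u\sigma,vt\}.
\]
The only edge that blocks $W^1$ is $vt$, and the only edge that blocks $W^0$ is $us$. No other of the six uses either edge, so a legal set contains exactly one of $W^0,W^1$. The remaining four contain $u\sigma$ and $v\tau$, together with
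\[
\{ps,xb,yt\},\quad\{pt,xs,yb\},\quad\{ps,xb,yb\},\quad\text{or}\quad\{pt,xb,yb\}.
\]
The first is blocked by $yb$, the second by $xb$, and each of the last two by both $us$ and $vt$. So $W^0$ and $W^1$ each block all four. The legal sets are $\{W,W^0\}$ and $\{W,W^1\}$.\hfill$\diamondsuit$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
There are a set $X$ and an element $p\notin X$ with $|C(X+p)|<|C(X)|$. Choose them with $|X|$ minimum. By~\eqref{eq:pi}, $C(X)=X$, so $C$ chooses every subset of $X$ in full. By consistency, $p\in C(X+p)$. Hence at least two elements of $X$ are rejected from $X+p$. If there were three or more, deleting one of them from $X$ would give a smaller violation, again by consistency. So exactly two elements $x,y$ are rejected. Let $V=X\setminus\{x,y\}$. For $H\subseteq\{p,x,y\}$,
\[
C(V\cup H)=\begin{cases}V+p&\text{if }p\in H,\\ V\cup H&\text{otherwise.}\end{cases}
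\]
By substitutability, an element of $V$ is chosen from every subset of $X+p$ that contains it.

In Example~\ref{ex:none} or Example~\ref{ex:switch}, let school $b$ use $C$. The elements of $V$ become new students who list only $b$. The elements outside $X+p$ become new students who find $b$ unacceptable. Let $E_V$ be the set of edges from $V$ to $b$. The assignments that contain $E_V$ are the sets $M\cup E_V$, where $M$ is an assignment of the example, and $M\cup E_V$ has the same blocking edges as $M$. One of them is stable, and it blocks every assignment that omits an edge of $E_V$. Therefore the legal sets of the new instance correspond bijectively to those of the example.
\end{proof}

\subsection{Deciding Existence}

\begin{theorem}\label{thm:hard}
Given an instance with unit-demand students and tiered schools, it is $\Sigma_2^p$-complete to decide whether a legal set exists.
\end{theorem}

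Legal sets correspond to the sets $T\subseteq E$ with $E(\cU(T))=T$. One can guess $T$ and, for each $e\in T$, a member of $\cU(T)$ that contains $e$. It remains to verify that all members of $\cU(T)$ are contained in $T$. So the problem is in $\Sigma_2^p$.

For hardness, let $\varphi(\xi,\eta)$ be a CNF formula in which no clause mentions a variable twice. It is $\Sigma_2^p$-complete to decide whether there is a $\xi$ for which $\varphi(\xi,\cdot)$ is unsatisfiable~\cite{Stock}. We build the following instance.

Take one copy of Example~\ref{ex:none}, whose agents keep their names. For each variable $\xi_i$, take a switch, whose agents and assignments carry the subscript $i$. For each variable $\eta_j$, add a school $\rho_j$. Call $\sigma_i,\tau_i,\rho_j$ the \emph{variable schools}. The literal $\xi_i$ belongs to $\sigma_i$, the literal $\neg\xi_i$ belongs to $\tau_i$, and both literals of $\eta_j$ belong to $\rho_j$. For each variable school $h$, add a student $a_h$, its \emph{guard}, with list $b>h$. For each clause, add a student who lists the schools of its literals in any order, followed by $b$. The new tiers are
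\[
\begin{array}{rl}
b:&\{p\}\cup\{\text{clauses}\}\ >\ \{x,y\}\cup\{\text{guards}\},\\
\sigma_i:&\{u_i,a_{\sigma_i}\}\ >\ \{\text{clauses containing }\xi_i\},\\
\tau_i:&\{v_i,a_{\tau_i}\}\ >\ \{\text{clauses containing }\neg\xi_i\},\\
\rho_j:&\{a_{\rho_j}\}\ >\ \{\text{clauses containing }\eta_j\}\ >\ \{\text{clauses containing }\neg\eta_j\}.
\end{array}
\]

Let $R$ consist of $pb,xs,yt$, the edges from the clauses to $b$, and the edges $a_hh$. Put $M^\circ=R\cup\bigcup_iW_i$. In $M^\circ$ every school holds its whole top tier, so $M^\circ$ is stable. Every student assigned in $M^\circ$ is at his last school. Hence an assignment is not blocked by $M^\circ$ if and only if it assigns all students other than $u,v$. Call such an assignment \emph{full}. All members of a legal set are full.

A full assignment is \emph{quiet} if $b$ holds a student of its top tier, and \emph{active} otherwise. In a quiet assignment, $x$, $y$ and the guards must be at their other schools. This forces $p$ and all clauses to $b$, and leaves $u,v$ unassigned. So the quiet assignments are exactly the unions of $R$ with one assignment of each switch that assigns all of its students. Note also that an edge of a switch blocks an assignment if and only if it blocks its restriction to that switch. This is because $u_i$ and $v_i$ are in the top tiers of $\sigma_i$ and $\tau_i$.

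\begin{lemma}\label{lem:quiet}
No legal set contains an active assignment.
\end{lemma}

\begin{proof}
Let $M$ be an active member of a legal set $\cL$. A full assignment that contains $g_k$ must contain all of $N_k$, as in Example~\ref{ex:none}. By~\eqref{eq:odd}, $E(\cL)$ therefore contains at most one of $g_0,\dots,g_3$. So we can choose $k$ such that none of $g_k,g_{k-1},g_{k-2}$ lies in $E(\cL)$.

Obtain $M'$ from $M$ by replacing the edges of $p,x,y,u,v$ with $N_k$. This is an assignment, since $b$ holds only students of its lower tier. By~\eqref{eq:odd}, no edge of $E(\cL)$ at these five students blocks $M'$. An edge at another student blocks $M'$ if and only if it blocks $M$. Indeed, that student has not moved, $b$ demands all of its edges at both $M$ and $M'$, and every other school on his list holds the same students. Hence $M'\in\cL$, contradicting $g_k\notin E(\cL)$.
\end{proof}

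\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For a truth assignment $\xi$, let $T_\xi:=M^\circ\cup\bigcup_iW_i^{\xi_i}$.

Let $\cL$ be legal. By Lemma~\ref{lem:quiet} its members are quiet. Let $\cL_i$ be the set of their restrictions to switch $i$. No member of $\cL_i$ blocks another. Conversely, let $N$ be an assignment of switch $i$ that $E(\cL_i)$ does not block. Then $E(\cL)$ does not block the assignment $(M^\circ\setminus W_i)\cup N$, so $N\in\cL_i$. Thus $\cL_i$ is legal in its switch. By Example~\ref{ex:switch}, $E(\cL)=T_\xi$ for some $\xi$, and so $\cL=\cU(T_\xi)$.

Now fix any $\xi$. Every member of $\cU(T_\xi)$ is full, and its restriction to switch $i$ is $W_i$ or $W_i^{\xi_i}$. The quiet members are all the unions of $R$ with such restrictions, and together they cover exactly $T_\xi$. Combined with Lemma~\ref{lem:quiet}, this shows that $\cU(T_\xi)$ is legal if and only if it has no active member.

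In an active member, every clause is at a variable school. If a clause is at $\sigma_i$, then $u_i$ is not, so the restriction to switch $i$ is $W_i^1$ and $\xi_i=1$. Similarly, a clause at $\tau_i$ forces $\xi_i=0$. The clauses at $\rho_j$ all belong to one tier, so one value of $\eta_j$ satisfies them all. Hence $\varphi(\xi,\cdot)$ is satisfiable.

Conversely, suppose that $\eta$ satisfies $\varphi(\xi,\cdot)$. Take $N_0\cup\bigcup_iW_i^{\xi_i}$, send all guards to $b$, and send each clause to the school of one of its true literals. The result is an active assignment. It is full and contains $T_\xi\setminus M^\circ$, so it belongs to $\cU(T_\xi)$.

The legal sets therefore correspond bijectively to the $\xi$ for which $\varphi(\xi,\cdot)$ is unsatisfiable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Morr} T. Morrill. Which school assignments are legal? Working paper, superseded by~\cite{EM}.
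\end{thebibliography}

\end{document}
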